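\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\ir}{\mathrm{ir}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\on}{\mathbin{\llcorner}}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\id}{id}

\title[A short proof of filling rigidity]{A short proof of the filling rigidity of convex bodies among integral current spaces}
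\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basso, Creutz and Soultanis proved that a convex body in $\R^n$ is the only integral current space which fills its boundary with least inscribed Riemannian mass. We give a short proof of this theorem. We start from Besicovitch's proof of the volume bound and treat the equality case by one integration by parts. The proof needs no slicing, no decomposition of currents into curves, no infinite-dimensional embedding and no previously known rigidity theorem. The method also recovers the Lipschitz-volume rigidity of convex bodies, and it removes the compactness assumption from Jiang's recent theorem on the Ambrosio--Kirchheim mass.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main results}
Gromov's filling problem \cite{Gro83} asks how small the volume of a space can be once the distances between its boundary points are prescribed. For the boundary of a convex body $C\subset\R^n$, the answer among Riemannian manifolds is classical. Besicovitch's inequality \cite{Bes52} and its equality case show that $C$ is the only filling of least volume; see \cite[Section~7.1]{Gro83} and \cite[Section~1]{Iva11}. Burago--Ivanov \cite{BI10} extended this to metrics close to the Euclidean one.

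Basso--Creutz--Soultanis \cite{BCS23} enlarged the class of competitors to the integral current spaces of Sormani--Wenger \cite{SW11}. These spaces need not be manifolds, or even compact or connected, and their tangent norms need not be Euclidean. Their volume can be measured by the Ambrosio--Kirchheim mass $\mass$ or by the inscribed Riemannian mass $\mass^{\ir}\geq\mass$; the definitions are recalled in Section~\ref{sec:prelim}. Our purpose is to give a short proof of the main theorem of their paper.

\begin{theorem}[{\cite[Theorem~1.1]{BCS23}}]\label{thm:main}
Consider a convex body $C\subset\R^n$, an $n$-dimensional integral current space $X$, and an isometric embedding $\iota\colon\partial C\to X$ with $\iota_\#\bb{\partial C}=\bb{\partial X}$. Then
\[
\mass^{\ir}(\bb{X})\geq\vol^n(C).
\]
The two sides are equal precisely when $\iota$ is the restriction of an isometry $C\to X$.
\end{theorem}

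The original proof maps $X$ into $L^\infty(S^{n-1})$ and then into $L^2(S^{n-1})$, adapts a Jacobian estimate of Burago--Ivanov to currents, and applies the following Lipschitz-volume rigidity theorem twice.

\begin{theorem}[{\cite[Theorem~1.2]{BCS23}}]\label{thm:LV}
Consider a convex body $C\subset\R^n$ and an $n$-dimensional integral current space $X$ with $\mass(\bb{X})\leq\vol^n(C)$ and $\mass(\bb{\partial X})\leq\vol^{n-1}(\partial C)$. Then every $1$-Lipschitz map $f\colon X\to\R^n$ with $f_\#\bb{\partial X}=\bb{\partial C}$ is an isometry onto $C$.
\end{theorem}

In \cite{BCS23}, Theorem~\ref{thm:LV} is in turn proved by slicing $\bb{X}$ into integral $1$-currents and decomposing these into curves by means of \cite{BDP22}. Del Nin--Perales \cite{DP23} independently obtained a similar result with the same tools. Z\"ust \cite{Zus23} generalized both results, using zero-dimensional slices, maximal functions and a Finsler area formula. Our proof of Theorem~\ref{thm:main} does not pass through Theorem~\ref{thm:LV}. Both theorems follow quickly from Proposition~\ref{prop:key} below, which we prove from the basic calculus of currents.

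Whether the rigidity in Theorem~\ref{thm:main} persists for $\mass$ was left open in \cite{BCS23}. Jiang \cite{Jia26} recently showed that it does for compactly supported currents, by an argument which uses slicing, the decomposition theorem and Theorem~\ref{thm:LV}. Combining Proposition~\ref{prop:key} with Jiang's angular estimate, we can do without these three tools and without compactness.

\begin{theorem}\label{thm:AK}
Theorem~\ref{thm:main} holds with $\mass$ in place of $\mass^{\ir}$.
\end{theorem}

\subsection{Strategy of proof}
Extend each coordinate of $\iota^{-1}$ to a $1$-Lipschitz function on $X$. The resulting map $F\colon X\to\R^n$ gives the volume bound. This is the argument of Besicovitch and Gromov, carried out for currents in \cite[Lemma~6.1]{BCS23}. In the equality case, the proofs in \cite{BCS23,Jia26} first produce a $1$-Lipschitz map from $X$ to Euclidean space and then appeal to Theorem~\ref{thm:LV}. We work in the other direction and show that $F$ has a $1$-Lipschitz \emph{inverse}.

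Equality of volumes makes $F$ measure preserving. Since multiplicities are integers, every bounded $1$-Lipschitz function $g\geq 0$ on $X$ then has the form $\bar g\circ F$ almost everywhere. Integration by parts gives $\abs{\partial_i\bar g}\leq1$. Taking for $g$ a truncated distance function, we find that $F$ is a bi-Lipschitz homeomorphism onto $C$. From here one can finish as for a Riemannian manifold. The equality case of Hadamard's inequality shows that $F^{-1}$ is $1$-Lipschitz, and a $1$-Lipschitz map on $C$ which preserves the distances between boundary points preserves all distances.

The closest precursor of the middle step is Z\"ust's \cite[Proposition~3.1]{Zus23}, which builds on \cite[Section~7]{AK00}. There, too, a bound on the derivative of the density of $F_\#(\bb{X}\on g)$ leads to a local bi-Lipschitz estimate. In our situation this derivative is bounded and the factorization of $g$ is immediate, so that neither slices nor maximal functions are required.

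\subsection{Organization}
Section~\ref{sec:prelim} lists the facts about currents that we use, and Section~\ref{sec:key} contains Proposition~\ref{prop:key}. Theorems~\ref{thm:LV}, \ref{thm:main} and~\ref{thm:AK} are deduced in Sections~\ref{sec:LV}, \ref{sec:main} and~\ref{sec:AK}, respectively. Section~\ref{sec:examples} gives three examples concerning Proposition~\ref{prop:key}. The proof of Theorem~\ref{thm:main} consists of Sections~\ref{sec:key} and~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation and definitions}
Throughout, $n\geq1$. We write $\abs{\cdot}$, $\norm{\cdot}_1$ and $\norm{\cdot}_\infty$ for the Euclidean, sum and maximum norms on $\R^n$. Lebesgue measure is denoted by $\leb^n$ or $\vol^n$, and $\omega_n$ is the volume of the closed Euclidean unit ball $B^n$. A \emph{convex body} is a compact convex set with non-empty interior. Subsets of $\R^n$, in particular $\partial C$, carry the restricted Euclidean metric. Isometries are surjective. By McShane's theorem \cite{McS34}, a real-valued $1$-Lipschitz function on a subset of a metric space has a $1$-Lipschitz extension to the whole space.

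\subsection{Metric currents}
We use currents in the sense of Ambrosio--Kirchheim \cite{AK00}. A $k$-current $T$ on a complete metric space $Z$ acts multilinearly on tuples $(h,\pi)=(h,\pi_1,\dots,\pi_k)$ of real functions, where $h$ is bounded Borel and the $\pi_i$ are Lipschitz. Its mass measure $\norm{T}$ is the least finite Borel measure with
\begin{equation}\label{eq:mass}
\abs{T(h,\pi)}\leq\prod_{i=1}^k\Lip(\pi_i)\int_Z\abs{h}\,d\norm{T},
\end{equation}
and $\mass(T)=\norm{T}(Z)$. Boundary, restriction and push-forward are given by
\begin{gather*}
\partial T(h,\pi_1,\dots,\pi_{k-1})=T(1,h,\pi_1,\dots,\pi_{k-1}),\\
(T\on A)(h,\pi)=T(\one_Ah,\pi),\qquad f_\#T(h,\pi)=T(h\circ f,\pi\circ f)
\end{gather*}
for bounded Lipschitz $h$. One has $\partial f_\#T=f_\#\partial T$, and $\norm{f_\#T}\leq f_\#\norm{T}$ if $f$ is $1$-Lipschitz. We need the product and chain rules \cite[Theorem~3.5]{AK00}:
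\begin{align}
T(1,gh,\pi_2,\dots,\pi_k)&=T(g,h,\pi_2,\dots,\pi_k)+T(h,g,\pi_2,\dots,\pi_k),\label{eq:product}\\
T(g,\Psi\circ\pi)&=T\big(g\cdot(\det D\Psi)\circ\pi,\pi\big).\label{eq:chain}
\end{align}
Here $g,h$ are bounded Lipschitz functions and $\Psi\in C^1(\R^k,\R^k)$ has bounded derivative.

A function $\theta\in L^1(\R^n)$ defines the $n$-current $\bb{\theta}(h,\pi)=\int\theta h\det D\pi\,d\leb^n$. For a convex body $C$ we put $\bb{C}=\bb{\one_C}$ and $\bb{\partial C}=\partial\bb{C}$. The mass measure of $\bb{\partial C}$ is the surface measure of $\partial C$. As usual, these two currents are also regarded as currents on $C$ and $\partial C$.

\subsection{Integral current spaces}
An $n$-current $T$ on $Z$ is \emph{integral} if it is integer-rectifiable and $\partial T$ has finite mass. The following property is part of the definition of integer-rectifiability \cite[Definition~4.2]{AK00}: for every open set $A\subset Z$ and every Lipschitz map $F\colon Z\to\R^n$,
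\begin{equation}\label{eq:integer}
F_\#(T\on A)=\bb{\theta_A}\quad\text{for some }\theta_A\in L^1(\R^n;\Z).
\end{equation}
An $n$-dimensional \emph{integral current space} \cite{SW11} is a metric space $X=(X,d)$ together with an integral $n$-current $T=\bb{X}$ on its completion $\overline X$ such that $X$ equals
\[
\set T=\Big\{x\in\overline X:\liminf_{r\downarrow0}r^{-n}\norm{T}(B(x,r))>0\Big\}.
\]
In particular, every non-empty open subset of $\overline X$ has positive $\norm{T}$-measure. We write $\bb{\partial X}=\partial T$, and we extend Lipschitz maps $X\to\R^n$ to $\overline X$ without changing notation.

\subsection{The inscribed Riemannian mass}
The \emph{John ellipsoid} $J(\sigma)$ of a norm $\sigma$ on $\R^n$ is the centered ellipsoid of largest volume in the unit ball of $\sigma$. Following Ivanov \cite{Iva09}, put $\Jac^{\ir}(\sigma)=\omega_n/\leb^n(J(\sigma))$. A bi-Lipschitz embedding $\varphi$ of a compact set $K\subset\R^n$ into $Z$ has a \emph{metric differential} at almost every $p\in K$, see \cite{Kir94}. This is a norm $\md\varphi_p$ with
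\[
d(\varphi(q),\varphi(p))=\md\varphi_p(q-p)+o(\abs{q-p})\quad\text{as }K\ni q\to p.
\]
By \cite[Theorem~4.5]{AK00}, an integer-rectifiable $n$-current is a countable sum $T=\sum_j\varphi^j_\#\bb{\Theta_j}$ in which the masses add up. Here the $\varphi^j\colon K_j\to Z$ are embeddings as above and $\Theta_j\in L^1(K_j;\Z)$. The \emph{inscribed Riemannian mass} of $T$ is defined, using any such representation, by
\begin{equation}\label{eq:ir}
\mass^{\ir}(T)=\sum_j\int_{K_j}\abs{\Theta_j(p)}\Jac^{\ir}(\md\varphi^j_p)\,dp.
\end{equation}
We need only one fact about ellipsoids.

\begin{lemma}\label{lem:Hadamard}
If $L$ is an $n\times n$ matrix with $L(B^n)\subset[-1,1]^n$, then $\leb^n(L(B^n))\leq\omega_n$, with equality only if $L(B^n)=B^n$.
\end{lemma}

\begin{proof}
The rows of $L$ have length at most one. By Hadamard's inequality $\abs{\det L}\leq1$, with equality only if the rows are orthonormal.
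\end{proof}

This lemma also yields the well-known inequality
\begin{equation}\label{eq:compare}
\mass(T)\leq\mass^{\ir}(T).
\end{equation}
Indeed, if $\pi_1,\dots,\pi_n$ are $1$-Lipschitz, then for almost every $p\in K_j$ the differential $D(\pi\circ\varphi^j)_p$ maps $J(\md\varphi^j_p)$ into $[-1,1]^n$, and so $\abs{\det D(\pi\circ\varphi^j)_p}\leq\Jac^{\ir}(\md\varphi^j_p)$. Hence \eqref{eq:mass} holds with the measure $\sum_j\varphi^j_\#\big(\abs{\Theta_j}\Jac^{\ir}(\md\varphi^j)\leb^n\big)$ in place of $\norm{T}$, and \eqref{eq:compare} follows from the minimality of $\norm{T}$.

\section{Mass preserving maps with $1$-Lipschitz coordinates}\label{sec:key}

All three theorems rest on the following form of Besicovitch's inequality and its equality case.

\begin{proposition}\label{prop:key}
Let $X$ be an $n$-dimensional integral current space, $T=\bb{X}$, and let $C\subset\R^n$ be a convex body. Suppose that $F\colon\overline X\to\R^n$ has $1$-Lipschitz coordinates $F_1,\dots,F_n$ and that $F_\#\partial T=\bb{\partial C}$.
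\begin{itemize}
\item[(a)] One has $F_\#T=\bb{C}$ and $\mass(T)\geq\vol^n(C)$.
\item[(b)] If $\mass(T)=\vol^n(C)$ and $\norm{\partial T}$ is concentrated on $F^{-1}(\partial C)$, then $X=\overline X$, the map $F$ is a bijection from $X$ onto $C$, and for all $x,y\in X$,
\begin{equation}\label{eq:bilip}
\norm{F(x)-F(y)}_\infty\leq d(x,y)\leq\norm{F(x)-F(y)}_1.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Write $\mu=\norm{T}$. By \eqref{eq:integer}, $F_\#T=\bb{\theta}$ for some $\theta\in L^1(\R^n)$. Since $\partial\bb{\theta}=\partial\bb{C}$, the distributional gradient of $\theta-\one_C$ vanishes. This function is integrable, so it is zero. Thus $F_\#T=\bb{C}$, and \eqref{eq:mass} gives $\vol^n(C)=T(1,F)\leq\mass(T)$. This proves (a). We prove (b) in three steps.

\smallskip
\emph{Step 1: $F$ preserves measure.} For a Borel function $h\colon\overline X\to[0,1]$, \eqref{eq:mass} gives $T(h,F)\leq\int h\,d\mu$ and $T(1-h,F)\leq\int(1-h)\,d\mu$. The sum of these inequalities is an equality, so both are equalities. By linearity,
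\begin{equation}\label{eq:calibration}
T(h,F)=\int h\,d\mu\quad\text{for every bounded Borel function }h.
\end{equation}
Let $A\subset\overline X$ be open and let $\theta_A$ be as in \eqref{eq:integer}. Taking $h=\one_A\cdot(\phi\circ F)$ for all bounded Lipschitz functions $\phi$ on $\R^n$, we obtain
\begin{equation}\label{eq:push}
F_\#(\mu\on A)=\theta_A\leb^n,\quad\text{and in particular}\quad F_\#\mu=\one_C\leb^n.
\end{equation}
As $\mu$ is positive on non-empty open sets, $F(\overline X)$ is a dense subset of $C$.

\smallskip
\emph{Step 2: Functions factor through $F$ almost everywhere.} By \eqref{eq:push} we have $0\leq\theta_A\leq\one_C$ almost everywhere. Since $\theta_A$ is integer-valued, $\theta_A=\one_B$ almost everywhere for a Borel set $B\subset C$. By \eqref{eq:push} again, the three sets $A$, $F^{-1}(B)$ and $A\cap F^{-1}(B)$ all have $\mu$-measure $\leb^n(B)$. Hence
\[
\one_A=\one_B\circ F\quad\text{$\mu$-almost everywhere.}
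\]
Now fix $x,y\in\overline X$, and put $\ell=d(x,y)$ and $g=\min\{d(x,\cdot),\ell\}$. The functions
\[
g_k=\frac1k\sum_{1\leq j\leq k\ell}\one_{\{g>j/k\}}
\]
converge to $g$ as $k\to\infty$. The sets $\{g>j/k\}$ are open, so $g_k=\bar g_k\circ F$ almost everywhere for some Borel function $\bar g_k\colon C\to[0,\ell]$. With $\bar g=\limsup_k\bar g_k$ we get
\begin{equation}\label{eq:factor}
g=\bar g\circ F\quad\text{$\mu$-almost everywhere.}
\end{equation}

\smallskip
\emph{Step 3: Integration by parts.} Let $\phi$ be a smooth function with compact support in the interior of $C$, and put $h=\phi\circ F$. Fix $i$ and let $F'$ be the tuple $(F_1,\dots,F_n)$ with $F_i$ omitted. Since $h$ vanishes $\norm{\partial T}$-almost everywhere, the product rule \eqref{eq:product} gives
\[
0=\partial T(gh,F')=T(g,h,F')+T(h,g,F').
\]
By the chain rule \eqref{eq:chain}, followed by \eqref{eq:calibration}, \eqref{eq:factor} and \eqref{eq:push},
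\[
T(g,h,F')=(-1)^{i-1}\,T\big(g\cdot(\partial_i\phi)\circ F,F\big)=(-1)^{i-1}\int_C\bar g\,\partial_i\phi\,d\leb^n.
\]
As $g$ and the entries of $F'$ are $1$-Lipschitz, \eqref{eq:mass} and \eqref{eq:push} now yield
\[
\Big|\int_C\bar g\,\partial_i\phi\,d\leb^n\Big|=\abs{T(h,g,F')}\leq\int\abs{h}\,d\mu=\int_C\abs{\phi}\,d\leb^n.
\]
So in the interior of $C$ each distributional derivative $\partial_i\bar g$ is a function bounded by one in absolute value. Since $C$ is convex, mollifying and integrating along segments shows that, after a change of $\bar g$ on a Lebesgue null set,
\[
\abs{\bar g(p)-\bar g(q)}\leq\norm{p-q}_1\quad\text{for all }p,q\in C.
\]
By \eqref{eq:push} this change does not affect \eqref{eq:factor}. Both sides of \eqref{eq:factor} are now continuous, and $\mu$ is positive on non-empty open sets, so they agree everywhere. Therefore
\[
d(x,y)=g(y)-g(x)=\bar g(F(y))-\bar g(F(x))\leq\norm{F(x)-F(y)}_1.
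\]

The other inequality in \eqref{eq:bilip} holds by assumption, so $F$ is bi-Lipschitz on $\overline X$. Its image is complete and dense in $C$, hence equal to $C$. Finally, let $\delta$ be the $\norm{\cdot}_1$-diameter of $C$. For $x\in\overline X$ and $0<r<\delta$, the set $F(B(x,r))$ contains the image of $C$ under the homothety with center $F(x)$ and ratio $r/\delta$. Thus $\mu(B(x,r))\geq(r/\delta)^n\vol^n(C)$, and so $x\in\set T=X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:LV}}\label{sec:LV}

Let $T=\bb{X}$. Since $f$ is $1$-Lipschitz,
\[
\mass(\partial T)\leq\vol^{n-1}(\partial C)=\norm{f_\#\partial T}(\partial C)\leq\norm{\partial T}(f^{-1}(\partial C)),
\]
so $\norm{\partial T}$ is concentrated on $f^{-1}(\partial C)$. Hence, for every $R\in\SO(n)$, both parts of Proposition~\ref{prop:key} apply to the map $R\circ f$ and the body $R(C)$. In particular $f(X)=C$. Given $x,y\in X$, choose $R$ so that $R(f(x)-f(y))$ lies on the first coordinate axis. Then both bounds in \eqref{eq:bilip} are equal to $\abs{f(x)-f(y)}$. \qed

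\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The lower bound}\label{sec:lower}
Let $T=\bb{X}$. McShane's theorem, applied to the coordinates of $\iota^{-1}$, gives a map $F\colon\overline X\to\R^n$ with $1$-Lipschitz coordinates and $F\circ\iota=\id_{\partial C}$. As $\partial T=\iota_\#\bb{\partial C}$, we have $F_\#\partial T=\bb{\partial C}$, and $\norm{\partial T}$ is concentrated on $\iota(\partial C)\subset F^{-1}(\partial C)$. By \eqref{eq:compare} and Proposition~\ref{prop:key}(a),
\begin{equation}\label{eq:lower}
\mass^{\ir}(T)\geq\mass(T)\geq\vol^n(C).
\end{equation}
If $\iota$ extends to an isometry $\psi\colon C\to X$, we may take $F=\psi^{-1}$. Then $T=\psi_\#F_\#T=\psi_\#\bb{C}$, and \eqref{eq:ir} shows that equality holds throughout \eqref{eq:lower}.

\subsection{Rigidity}
Conversely, suppose that $\mass^{\ir}(T)=\vol^n(C)$. By \eqref{eq:lower}, Proposition~\ref{prop:key}(b) applies. So $\psi=F^{-1}\colon C\to X$ is a bi-Lipschitz homeomorphism which extends $\iota$, and $T=\psi_\#\bb{C}$. We show that $\psi$ is an isometry.

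Computing \eqref{eq:ir} in the single chart $\psi$, we get
\[
\vol^n(C)=\mass^{\ir}(T)=\int_C\frac{\omega_n}{\leb^n(J(\md\psi_p))}\,dp.
\]
By \eqref{eq:bilip} we have $\md\psi_p\geq\norm{\cdot}_\infty$, and hence $J(\md\psi_p)\subset[-1,1]^n$. By Lemma~\ref{lem:Hadamard} the integrand is at least one. It must therefore equal one almost everywhere, and the same lemma gives $J(\md\psi_p)=B^n$. In particular $\md\psi_p\leq\abs{\cdot}$ for almost every $p\in C$. For each $q\in C$, the Lipschitz function $d(\psi(q),\psi(\cdot))$ thus has gradient of length at most one almost everywhere. Since $C$ is convex, this function is $1$-Lipschitz, and hence so is $\psi$.

Now let $p,q\in C$ be distinct. The line through them meets $C$ in a segment with endpoints $a,b\in\partial C$, which we label so that $a,p,q,b$ occur in this order. Then
\[
\abs{a-b}=d(\psi(a),\psi(b))\leq\abs{a-p}+d(\psi(p),\psi(q))+\abs{q-b},
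\]
that is, $d(\psi(p),\psi(q))\geq\abs{p-q}$. So $\psi$ is an isometry. \qed

\section{Proof of Theorem~\ref{thm:AK}}\label{sec:AK}

In view of Section~\ref{sec:lower}, we may assume that $\mass(\bb{X})=\vol^n(C)$ and have to extend $\iota$ to an isometry. We apply Proposition~\ref{prop:key} in every positive orthonormal frame and show that the resulting maps coincide. The estimate \eqref{eq:angle} and its use for this purpose are due to Jiang \cite[Propositions~4.2 and~4.3]{Jia26}, who derives it along the curves of a slicing.

For each unit vector $v\in\R^n$ fix a $1$-Lipschitz function $u_v\colon\overline X\to\R$ with $u_v(\iota(a))=\langle v,a\rangle$ for $a\in\partial C$. For $R\in\SO(n)$ with rows $v_1,\dots,v_n$ put $F_R=\sum_iu_{v_i}v_i$, so that $F_R\circ\iota=\id_{\partial C}$. As in Section~\ref{sec:lower}, the map $R\circ F_R=(u_{v_1},\dots,u_{v_n})$ and the body $R(C)$ satisfy the assumptions of Proposition~\ref{prop:key}. Hence $F_R\colon X\to C$ is a bijection, and by \eqref{eq:bilip},
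\begin{equation}\label{eq:axis}
d(x,y)=\abs{F_R(x)-F_R(y)}\quad\text{if }F_R(x)-F_R(y)\in\R v_i\text{ for some }i.
\end{equation}

Fix $x\in X$ and an index $i$. Put $p=F_R(x)$ and let $\Delta$ be the diameter of $C$. Choose $s,t\in[0,\Delta]$ such that $a=p-sv_i$ and $b=p+tv_i$ lie in $\partial C$. By \eqref{eq:axis}, $d(x,\iota(a))=s$ and $d(x,\iota(b))=t$. For every unit vector $w$ we therefore have $\langle w,b\rangle-t\leq u_w(x)\leq\langle w,a\rangle+s$, and so
\begin{equation}\label{eq:angle}
\abs{u_w(x)-\langle w,p\rangle}\leq\Delta\,(1-\langle w,v_i\rangle)=\tfrac{\Delta}{2}\abs{w-v_i}^2.
\end{equation}
If $S\in\SO(n)$ has rows $w_1,\dots,w_n$, it follows that
\[
\abs{F_S(x)-F_R(x)}=\Big|\sum_{i=1}^n\big(u_{w_i}(x)-\langle w_i,p\rangle\big)w_i\Big|\leq\frac{\Delta}{2}\sum_{i=1}^n\abs{w_i-v_i}^2.
\]
Thus $R\mapsto F_R(x)$ has vanishing differential at every point of the connected manifold $\SO(n)$, and so it is constant. Consequently all the $F_R$ are one and the same bijection $F\colon X\to C$. Given $x,y\in X$, choose $R$ with $F(x)-F(y)\in\R v_1$. Then \eqref{eq:axis} gives $d(x,y)=\abs{F(x)-F(y)}$. Hence $F^{-1}$ is an isometry extending $\iota$. \qed

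\section{Counterexamples}\label{sec:examples}

Integrality of the multiplicities entered only in Step~2 of the proof of Proposition~\ref{prop:key}, and it cannot be omitted. Glue two copies of $C$ along $\partial C$ and give each of them the standard orientation and multiplicity $\frac12$. The result is a rectifiable current with boundary $\bb{\partial C}$ and mass $\vol^n(C)$, whose natural projection to $C$ is not injective.

The assumption on $\norm{\partial T}$ entered only in Step~3, and it is needed as well. The map from $X=[0,1]\cup[2,3]$ onto $C=[0,2]$ which closes the gap satisfies all the other assumptions of Proposition~\ref{prop:key}(b).

Finally, let $n\geq2$ and let $X$ be the body $C$ with the metric of the maximum norm; compare \cite[Section~8]{BCS23}. The identity $X\to C$ satisfies all the assumptions of Proposition~\ref{prop:key}(b), but it is not an isometry. This is why each of the three theorems requires a short additional argument.

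\end{document}
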